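\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
\textbf{\Large A short proof of the Kuramoto conjecture\\[0.1cm]
for the infinite dimensional Kuramoto model}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}

Kuramoto conjectured that an infinite population of phase oscillators with an even
and unimodal frequency density stays de-synchronized below a critical coupling
strength $K_c$, and that above $K_c$ its order parameter tends to a value of order
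$(K-K_c)^{1/2}$. Chiba proved this locally by developing a center manifold theory on
a rigged Hilbert space, and Dietert gave a second proof with a center-unstable
manifold in weighted Fourier spaces. In this paper, the theorem is proved without
invariant manifolds or spectral theory. A weighted average of the past values of the
order parameter is shown to satisfy one ordinary differential equation in the complex
plane, up to an error controlled by its own past speed. The dynamics is then read off
from a monotone quantity. The proof treats Gaussian and rational densities together,
and it identifies exactly which small initial phase distributions synchronize.
\\[0.2cm]
\textbf{Keywords}: Kuramoto model; coupled oscillators; bifurcation;
Volterra equation; cone condition

\tableofcontents

\section{Introduction}

The standard model for the onset of synchronization is Kuramoto's system \cite{Kura}
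\begin{equation}
\frac{d\theta_k}{dt}=\omega_k+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_k),
\qquad k=1,\dots,N,
\end{equation}
for $N$ phases $\theta_k$ with natural frequencies $\omega_k$ and coupling strength
$K>0$. Coherence is measured by the \textit{order parameter}
$\eta=N^{-1}\sum_je^{i\theta_j}$. An even function is called \textit{unimodal} if it
is strictly decreasing on $[0,\infty)$.
\\[0.2cm]
\textbf{Kuramoto conjecture.}
Let $N\to\infty$, and let the frequencies have an even, unimodal density $g$ with
$g''(0)\ne0$. Put $K_c=2/(\pi g(0))$. The state $\eta=0$ is stable for $K<K_c$.
For $K>K_c$ it is unstable, and $|\eta|$ is attracted to a positive constant, of order
$(K-K_c)^{1/2}$ near $K_c$.
\\[0.2cm]
Chiba \cite{Chi} formulated and proved the conjecture as three theorems on the
continuous model, which is recalled in Sec.2. The initial phase distribution is a
probability measure $h$ on the circle, independent of $\omega$, and we write
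$h_j=\int e^{ij\theta}h(d\theta)$. We use the following assumption.
\begin{itemize}
\item[\textbf{(A)}] The probability density $g$ is even and unimodal. For some $a>0$,
it is holomorphic near the strip $S=\{0\le\im\omega\le a\}$, and
$g(\omega)=O(|\omega|^{-2})$ in $S$.
\end{itemize}
This covers both cases of \cite{Chi}, namely the Gaussian and the even, unimodal,
bounded rational densities. Our purpose is to give a short proof of the three
theorems, in the following form.

\begin{theorem}[instability of the trivial state]\label{T1}
Let $g$ be even, unimodal and continuous. For $K>K_c$, the de-synchronous state is
linearly unstable.
\end{theorem}

\begin{theorem}[local stability of the trivial state]\label{T2}
Assume (A) and $0<K<K_c$. There are $\delta,\beta,C>0$ such that
$|h_1|,|h_2|\le\delta$ implies $|\eta(t)|\le C|h_1|e^{-\beta t}$ for all $t\ge0$.
\end{theorem}

\begin{theorem}[bifurcation]\label{T3}
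Assume (A). There are $\varepsilon_0,\delta>0$, depending only on $g$, such that the
following holds when $K_c<K<K_c+\varepsilon_0$ and $|h_1|,|h_2|\le\delta$.
If $h_1=0$, then $\eta\equiv0$. If $h_1\ne0$, then $\eta(t)$ converges as
$t\to\infty$, and the modulus of the limit is the unique positive root $r_K$ of
\begin{equation}\label{self}
K\int_{-1}^1\sqrt{1-x^2}\,g(Krx)\,dx=1.
\end{equation}
If $g''(0)\ne0$, this root satisfies
\begin{equation}\label{sqrt}
r_K=\sqrt{\frac{-16}{\pi K_c^4g''(0)}}\,\sqrt{K-K_c}+O\bigl((K-K_c)^{3/2}\bigr).
\end{equation}
\end{theorem}

We add some comments on these statements.
\\
$\bullet$ Thm.1.3 of \cite{Chi} is printed without the condition $h_1\ne0$. Some
exception is necessary, since the uniform distribution is stationary. Thm.\ref{T3}
shows that $h_1=0$ is the only one.
\\
$\bullet$ In \cite{Chi}, all $h_j$ are assumed small. Here only $h_1$ and $h_2$ are.
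The convergence in Thm.\ref{T3} also holds when $g''(0)=0$, for instance when $g$ is
proportional to $1/(1+\omega^4)$.
\\
$\bullet$ In Thms.\ref{T2} and \ref{T3}, the whole distribution converges weakly
(Prop.\ref{moments}). For $K<K_c$ this recovers Thm.6.1 of \cite{Chi}.
\\

Let us review the earlier proofs; see \cite{Str,DF} for the history.
Thm.\ref{T1} goes back to Strogatz and Mirollo \cite{SM}. The obstacle to the other
two theorems is that the linearized operator has continuous spectrum on the imaginary
axis. Strogatz, Mirollo and Matthews \cite{SMM} found that the order parameter of the
linearized model decays nevertheless. Chiba \cite{Chi} obtained the nonlinear results
by constructing a spectral decomposition and a center manifold in a space of
generalized functions. The simplest proof known to us is due to Dietert \cite{Die}.
He takes Fourier transforms in $\theta$ and $\omega$, constructs spectral projections
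on a pair of weighted spaces, carries out an infinite dimensional center-unstable
manifold reduction, and computes the reduced equation. Stability below $K_c$ was also
proved by Fernandez, G\'erard-Varet and Giacomin \cite{FGG}, and local stability of the
synchronous states by Dietert, Fernandez and G\'erard-Varet \cite{DFG}. These later
works allow initial data depending on $\omega$. We stay in the setting of the three
theorems of \cite{Chi}.

Our idea is to compare the solution, at each time, with an exact steady state for a
frozen value $v$ of the mean field. This gives one estimate (Prop.\ref{key}), in which
$v$ is a free parameter. The choice $v=0$ proves Thm.\ref{T2}. For Thm.\ref{T3} we
choose $v=\alpha(t)$, a weighted average of the past of the mean field, and obtain
\[
|\alpha'-p(\alpha)|\le m,\qquad m'=-bm+\kappa|\alpha'|,\qquad 0<\kappa\ll b.
\]
Here $p$ is a radial vector field on $\C$ whose nonzero equilibria are given exactly
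by (\ref{self}). As long as $|p(\alpha)|<2m$, the error $m$ decays exponentially. Once
$|p(\alpha)|\ge2m$, this inequality persists, and $|\alpha|$ moves monotonically to its
equilibrium value.

Several ingredients are borrowed. The Riccati equation with complex frequency was used
by Ott and Antonsen \cite{OA} and in Thm.5.10 of \cite{Chi}. The Volterra equation for
the order parameter appears in \cite{SMM,Die,FGG}. The steady states and
Eq.(\ref{self}) are Kuramoto's \cite{Kura}, and the sign argument in Lemma \ref{sign}
is that of \cite{MS}. Lemma \ref{inv} is a special case of the Paley--Wiener theorem
on resolvent kernels \cite[Chap.2]{GLS}. Passing to the integrated tail of a critical
kernel is familiar from renewal theory \cite{Fel}, and the inequality
$|p(\alpha)|\ge2m$ is a cone condition of the kind used for invariant manifolds
\cite{MPS}. Apart from well-posedness of the model and textbook analysis, everything
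we use is proved below.

Sec.2 sets up the model. Sec.3 proves Thm.\ref{T1} and computes the steady states.
Sec.4 inverts the linear Volterra equation, and Sec.5 contains the nonlinear estimate.
Thms.\ref{T2} and \ref{T3} are proved in Sec.6 and Sec.7.

\section{Continuous model}

The continuous model for the phase distribution $\rho_t(\cdot\,,\omega)$ of the
oscillators with frequency $\omega$ is
\begin{equation}\label{model}
\begin{gathered}
\partial_t\rho_t+\partial_\theta\Bigl(\bigl(\omega+K\im(\eta(t)e^{-i\theta})\bigr)\rho_t\Bigr)=0,
\qquad\rho_0=h,\\
\eta(t)=\int_\R\int_0^{2\pi}e^{i\theta}\rho_t(d\theta,\omega)\,g(\omega)\,d\omega .
\end{gathered}
\end{equation}
For every probability measure $h$ it has a unique global weak solution. This solution
is the image of $h$ under the characteristic flow, and $\eta$ is continuous
\cite{Lan,Chi2}. The \textit{de-synchronous state} is the uniform distribution. Put
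\[
u(t)=\frac K2\,\eta(t).
\]
If $\vartheta(t)$ is the characteristic starting at $\theta$, then
$X(t,\theta,\omega)=e^{i\vartheta(t)}$ solves
\begin{equation}\label{ric}
X'=i\omega X+u-\bar uX^2,\qquad X(0)=e^{i\theta}.
\end{equation}
The Fourier coefficients of $\rho_t$ are $Z_j(t,\omega)=\int X^j\,h(d\theta)$, and
$\eta=\int_\R Z_1g\,d\omega$.

With $u$ regarded as given, we solve (\ref{ric}) for complex $\omega$ as well. Then
\[
(1-|X|^2)'=2(\im\omega)|X|^2-2\re(\bar uX)\,(1-|X|^2).
\]
Hence, for $\im\omega\ge0$, the solution exists for all $t\ge0$, satisfies $|X|\le1$,
and is holomorphic in $\omega$. Under (A), Cauchy's theorem gives
\begin{equation}\label{shift}
\eta(t)=\int_\Gamma Z_1(t,\omega)g(\omega)\,d\omega,\qquad\Gamma:=\R+ia.
\end{equation}

\section{Transition point and steady states}

\subsection{Linear instability}

For $t\ge0$ and $\re\lambda>0$, put
\[
\hat g(t)=\int_\R e^{i\omega t}g(\omega)\,d\omega,\qquad
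D(\lambda)=\int_0^\infty e^{-\lambda t}\hat g(t)\,dt
=\int_\R\frac{g(\omega)\,d\omega}{\lambda-i\omega}.
\]

\begin{proof}[\textbf{Proof of Thm.\ref{T1}}]
The linearized equation for $Z_1$ is $Z_1'=i\omega Z_1+\frac K2\int Z_1g\,d\omega$.
For $x>0$, the function $D(x)=\int xg(\omega)(x^2+\omega^2)^{-1}d\omega$ is continuous.
It tends to $\pi g(0)=2/K_c$ as $x\to0$ and to $0$ as $x\to\infty$. Thus $D(x)=2/K$ has
a root $x>0$ when $K>K_c$, and $Z_1=e^{xt}/(x-i\omega)$ is a growing solution.
\end{proof}

From now on we assume (A). Moving the integrals to $\Gamma$ shows that
$|\hat g(t)|\le Ce^{-at}$, and that
$D(\lambda)=\int_\Gamma g(\omega)(\lambda-i\omega)^{-1}d\omega$ continues $D$ to
$\re\lambda>-a$. Splitting this integral at $|\omega|=|\lambda|/2$ gives
$D(\lambda)=O(1/|\lambda|)$ in $\re\lambda\ge-a/2$.

A tilde denotes the Laplace transform. We shall need the integrated tail of $\hat g$:
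\begin{equation}\label{G}
G(t)=\int_t^\infty\hat g(s)\,ds,\qquad
\widetilde G(\lambda)=\frac{D(0)-D(\lambda)}{\lambda},\qquad
\gamma=\widetilde G(0).
\end{equation}
It also satisfies $|G(t)|\le Ce^{-at}$, and $\widetilde G(\lambda)=O(1/|\lambda|)$ in
$\re\lambda\ge-a/2$.

\begin{lemma}\label{sign}
For $\nu\in\R$, we have $D(i\nu)=\pi g(\nu)-iH(\nu)$ with $H$ real and odd. In
particular $\re D(i\nu)\le D(0)=2/K_c$. Moreover, $\re\widetilde G(i\nu)>0$ and
$\gamma>0$.
\end{lemma}

\begin{proof}
Separating real and imaginary parts in $D(x+i\nu)$ and letting $x\to+0$ gives the
formula, with
\[
H(\nu)=\int_0^\infty\frac{g(\nu-y)-g(\nu+y)}{y}\,dy .
\]
Since $g$ is even and unimodal, $H$ is odd and is positive for $\nu>0$. Hence
$\re\widetilde G(i\nu)=H(\nu)/\nu>0$ for $\nu\ne0$. Finally,
\[
\gamma=\lim_{x\to+0}\frac{\pi g(0)-D(x)}{x}
=\int_\R\frac{g(0)-g(\omega)}{\omega^2}\,d\omega>0.\qedhere
\]
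\end{proof}

\subsection{Steady states for a frozen mean field}

For $r\ge0$, put
\[
\Phi(r)=2\int_{-1}^1\sqrt{1-x^2}\,g(2rx)\,dx .
\]

\begin{lemma}\label{steady}
For $v\in\C$ there is a continuous function $\zeta=\zeta_v(\omega)$ on $\Gamma$ such that
\[
i\omega\zeta+v-\bar v\zeta^2=0,\qquad|\zeta|\le\frac{|v|}a,\qquad
\int_\Gamma\zeta g\,d\omega=\Phi(|v|)\,v .
\]
\end{lemma}

\begin{proof}
Define
\[
\zeta=\frac{2v}{\pi}\int_{-1}^1\frac{\sqrt{1-x^2}}{2i|v|x-i\omega}\,dx .
\]
The bound holds because the denominator has real part $a$. The classical integral
$s=\frac2\pi\int_{-1}^1\sqrt{1-x^2}\,(z-x)^{-1}dx=2(z-\sqrt{z^2-1})$ satisfies
$s^2-4zs+4=0$. For $v\ne0$ we have $\zeta=ivs/(2|v|)$ with $z=\omega/(2|v|)$, which
gives the quadratic equation. By Fubini's theorem,
$\int_\Gamma\zeta g\,d\omega=\frac{2v}\pi\int_{-1}^1\sqrt{1-x^2}\,D(2i|v|x)\,dx$.
This equals $\Phi(|v|)v$ by Lemma \ref{sign}, since $H$ is odd.
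\end{proof}

The function $\Phi$ is smooth and decreases strictly from $\Phi(0)=2/K_c$ to $0$. For
$K>K_c$ there is therefore a unique $\sigma>0$ with
\begin{equation}\label{sigma}
\Phi(\sigma)=2/K,
\end{equation}
and $\sigma\to0$ as $K\to K_c$. The root of (\ref{self}) is $r_K=2\sigma/K$. Taylor's
formula gives $\Phi(r)=2/K_c+\frac\pi2g''(0)r^2+O(r^4)$. If $g''(0)\neq0$, it follows that
\[
\sigma^2=\frac{-4(K-K_c)}{\pi K_c^2g''(0)}+O\bigl((K-K_c)^2\bigr),
\]
which proves (\ref{sqrt}).

\section{Linear theory}

Functions defined for $t\ge0$ are extended by zero to $t<0$, whereas a constant is
regarded as a constant function on all of $\R$. We write
$(k*f)(t)=\int_0^\infty k(s)f(t-s)\,ds$. Given $b\in(0,a/4]$, the past of $f$ is
measured by
\[
\|f\|_t=\int_{-\infty}^te^{-b(t-s)}|f(s)|\,ds,\qquad\text{so that}\qquad
\frac d{dt}\|f\|_t=-b\|f\|_t+|f(t)| .
\]
If $|k(s)|\le Ce^{-2bs}$, then Fubini's theorem gives
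\begin{equation}\label{conv}
|(k*f)(t)|\le C\|f\|_t,\qquad\|k*f\|_t\le\frac Cb\|f\|_t .
\end{equation}

\begin{lemma}\label{inv}
Let $k$ be continuous on $[0,\infty)$, with $|k(t)|\le Ce^{-at}$ and
$\widetilde k(\lambda)=O(1/|\lambda|)$ in $\re\lambda\ge-a/2$. Let $c>0$, and suppose
that $\re\widetilde k(i\nu)<c$ for all $\nu\in\R$. Then there are $b\in(0,a/4]$ and a
kernel $\ell$ with $|\ell(t)|\le C'e^{-2bt}$ such that, for continuous $u$ on $[0,\infty)$,
\[
f=cu-k*u\quad\Longrightarrow\quad u=f/c+\ell*f .
\]
Further, $1/c+\int_0^\infty\ell\,dt=1/(c-\widetilde k(0))$.
\end{lemma}

\begin{proof}
By the maximum principle, $\re\widetilde k<c$ in $\re\lambda\ge0$. Since
$\widetilde k\to0$ at infinity, $|c-\widetilde k|$ is bounded away from zero in
$\re\lambda\ge-2b$ for some $b\in(0,a/4]$. In this half plane,
\[
\frac1{c-\widetilde k}=\frac1c+\frac{\widetilde k}{c^2}+q,\qquad
q=\frac{\widetilde k^2}{c^2(c-\widetilde k)}=O(|\lambda|^{-2}).
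\]
The inverse Laplace integral of $q$ along $\re\lambda=-2b$ converges absolutely, so it
defines a function $\ell_1(t)=O(e^{-2bt})$. By Cauchy's theorem, $\ell_1$ vanishes for
$t<0$ and has Laplace transform $q$. Then $\ell=k/c^2+\ell_1$ satisfies
$(1/c+\widetilde\ell\,)(c-\widetilde k)=1$, which gives both assertions.
\end{proof}

\section{Comparison with steady states}

The following estimate is our only use of the nonlinear equation (\ref{ric}) in the
proofs of Thms.\ref{T2} and \ref{T3}.

\begin{proposition}\label{key}
Fix $b\in(0,a/4]$. There are $R_0\in(0,a/4]$ and $C$, depending only on $g$ and $b$,
with the following property. Let $R\le R_0$, $t\ge0$ and $v\in\C$. If $|h_2|\le R$,
$|v|\le R$, and $|u|\le R$ on $[0,t]$, then
\begin{equation}\label{keyeq}
\bigl|\eta(t)-h_1\hat g(t)-\Phi(|v|)v-\bigl(\hat g*(u-v)\bigr)(t)\bigr|
\le CR\,\|u-v\|_t .
\end{equation}
\end{proposition}

\begin{proof}
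Fix $\omega\in\Gamma$ and $\theta$. Put $\zeta=\zeta_v(\omega)$, and
$E(s)=e^{i\omega s}$ for $s\ge0$, so that $|E(s)|=e^{-as}$. Eq.(\ref{ric}) and
Lemma \ref{steady} can be written as
\[
X=e^{i\theta}E+Y,\qquad Y=E*(u-\bar uX^2),\qquad\zeta=E*(v-\bar v\zeta^2).
\]
Since $|X|\le1$, we have $|Y|,|\zeta|\le2R/a$ up to time $t$. Subtraction gives
\begin{equation}\label{diff}
Y-\zeta=E*(u-v-N),\qquad N=\bar uX^2-\bar v\zeta^2=e^{2i\theta}\bar uE^2+N_1,
\end{equation}
where
\[
N_1=2e^{i\theta}\bar uEY+\bar u(Y+\zeta)(Y-\zeta)+(\bar u-\bar v)\zeta^2 .
\]
The half line $s<0$ contributes $|v|e^{-bt}/b$ to $\|u-v\|_t$. Since $a-b\ge b$,
\[
\|uE\|_t\le\int_0^te^{-b(t-s)}|u(s)-v|\,ds+\frac{|v|e^{-bt}}{a-b}\le\|u-v\|_t .
\]
The formula for $N_1$, and (\ref{conv}) applied to (\ref{diff}), now yield
\[
\|N_1\|_t\le CR\bigl(\|u-v\|_t+\|Y-\zeta\|_t\bigr),\qquad
\|Y-\zeta\|_t\le C\bigl(\|u-v\|_t+\|N_1\|_t\bigr).
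\]
All these quantities are finite. If $R_0$ is small, we conclude that
$\|N_1\|_t\le CR\|u-v\|_t$, uniformly in $\theta$ and $\omega$.

Integrate (\ref{diff}) against $h(d\theta)$. The first term of $N$ becomes
$h_2\bar uE^2$, and $|h_2|\le R$. Hence (\ref{conv}) gives
\[
\bigl|Z_1(t,\omega)-h_1E(t)-\zeta-\bigl(E*(u-v)\bigr)(t)\bigr|\le CR\|u-v\|_t .
\]
Integration against $g(\omega)d\omega$ along $\Gamma$, with (\ref{shift}) and
Lemma \ref{steady}, proves (\ref{keyeq}).
\end{proof}

The next proposition transfers convergence of $\eta$ to the whole distribution. Its
hypotheses are verified in the course of proving Thms.\ref{T2} and \ref{T3}.

\begin{proposition}\label{moments}
Suppose that $|u(t)|\le a/4$ for all $t$ and that $u(t)\to v$. Let $\phi$ be holomorphic
near $S$, with $\phi g=O(|\omega|^{-2})$ in $S$. Then, uniformly in $j\ge1$,
\[
\int_\R Z_j(t,\omega)\phi(\omega)g(\omega)\,d\omega\longrightarrow
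\int_\Gamma\zeta_v^j\,\phi g\,d\omega\qquad(t\to\infty).
\]
In particular $\rho_t(d\theta,\omega)g(\omega)d\omega$ converges weakly, and the limit
is the de-synchronous state if $v=0$.
\end{proposition}

\begin{proof}
For $\omega\in\Gamma$,
\[
(X-\zeta)'=\bigl(i\omega-\bar u(X+\zeta)\bigr)(X-\zeta)+(u-v)-(\bar u-\bar v)\zeta^2,
\]
and the coefficient of $X-\zeta$ has real part at most $-a/2$. Thus $X\to\zeta$
uniformly in $\theta$ and $\omega\in\Gamma$. Since $|\zeta|\le1/4$, eventually
$|X|\le1/2$, and then $|X^j-\zeta^j|\le|X-\zeta|$ for all $j$. Moving the integral to
$\Gamma$ proves the first assertion. For the second, take $\phi=e^{i\xi\omega}$ with
$\xi\in\R$, and note that the measures are tight because their $\omega$-marginal is fixed.
\end{proof}

\section{Nonlinear stability}

\begin{proof}[\textbf{Proof of Thm.\ref{T2}}]
Since $K<K_c$, Lemma \ref{sign} allows us to apply Lemma \ref{inv} with $k=\hat g$ and
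$c=2/K$. This fixes $b$. Constants in this proof depend on $g$ and $K$ only. For
$f=\eta-\hat g*u$, Lemma \ref{inv} and (\ref{conv}) give
\[
\|u\|_t\le C\|f\|_t,\qquad|u(t)|\le C\bigl(|f(t)|+\|f\|_t\bigr).
\]
Let $\delta\le R\le R_0$. As long as $|u|\le R$, Prop.\ref{key} with $v=0$ shows that
\[
|f(t)|\le C|h_1|e^{-at}+CR\|f\|_t .
\]
Fix $R$ so that the last coefficient is at most $b/2$. Then
\[
\frac d{dt}\|f\|_t\le-\frac b2\|f\|_t+C|h_1|e^{-at},\qquad\|f\|_0=0 .
\]
Hence $\|f\|_t$, $|f(t)|$ and $|u(t)|$ are all bounded by $C|h_1|e^{-bt/2}$. If $\delta$
is small, then $|u(0)|<R$ and this bound is below $R/2$. So $|u|$ never reaches $R$, and
the bound holds for all $t$.
\end{proof}

\section{Bifurcation theory}

\subsection{An equation for the averaged mean field}

With $G$ and $\gamma$ from (\ref{G}), define
\[
\alpha=\frac1\gamma\,G*u .
\]
This function is $C^1$ on $[0,\infty)$, and $\alpha(0)=0$. Since $G(0)=D(0)$ and
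$G'=-\hat g$,
\begin{equation}\label{alpha}
\gamma\alpha'=D(0)u-\hat g*u,\qquad\gamma(\alpha+\alpha')=D(0)u-(\hat g-G)*u .
\end{equation}
We apply Lemma \ref{inv} with $k=\hat g-G$ and $c=D(0)$. This is allowed, because
Lemma \ref{sign} gives
\[
\re\bigl(c-\widetilde k(i\nu)\bigr)=\pi\bigl(g(0)-g(\nu)\bigr)+\re\widetilde G(i\nu)>0 .
\]
The resulting $b$ and $\ell$ depend only on $g$, and so do all constants $C$ in this
section. We obtain
\begin{equation}\label{L}
u=L(\alpha+\alpha'),\qquad Lf:=\gamma\bigl(f/D(0)+\ell*f\bigr).
\end{equation}
Since $c-\widetilde k(0)=\gamma$, the operator $L$ leaves constant functions unchanged.

Define a vector field on $\C$ by
\[
p(v)=B\Bigl(\Phi(|v|)-\frac2K\Bigr)v,\qquad B=\frac K{\gamma K_c}.
\]
For $K>K_c$, it vanishes at $0$ and on the circle $|v|=\sigma$ of (\ref{sigma}).
Everywhere else it is nonzero and points radially towards this circle.

\begin{proposition}\label{amp}
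There is $C_0=C_0(g)>0$ with the following property. Let $R\le R_0$, $|h_2|\le R$ and
$K_c<K\le K_c+R$, and put $\kappa=C_0R$. Then $p$ is $\kappa$-Lipschitz on the disc
$|v|\le R$. If $|u|,|\alpha|\le R$ on $[0,t]$, then
\begin{equation}\label{ampeq}
\bigl|\alpha'(t)-p(\alpha(t))-Bh_1\hat g(t)\bigr|\le\kappa\|\alpha'\|_t .
\end{equation}
\end{proposition}

\begin{proof}
On the disc, $|\Phi(|v|)-2/K|$ and $|v\,\Phi'(|v|)|$ are $O(R)$. This gives the
Lipschitz bound.

Fix $t$, and let $v$ be the constant $\alpha(t)$. The inequality
$|\alpha(s)-v|\le\int_s^t|\alpha'|$ and Fubini's theorem give
$\|\alpha-v\|_t\le\|\alpha'\|_t/b$. By (\ref{L}), $u-v=L(\alpha-v+\alpha')$. Therefore
\begin{equation}\label{slave}
\|u-v\|_t\le C\|\alpha'\|_t .
\end{equation}
Let $\mathcal E$ be the expression inside the absolute value in (\ref{keyeq}). We have
$D(0)u=(K/K_c)\eta$ and $\hat g*v=D(0)v$. Thus the first equation of (\ref{alpha}) reads
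\[
\alpha'(t)=p(v)+Bh_1\hat g(t)+B\mathcal E
+\frac{K-K_c}{\gamma K_c}\bigl(\hat g*(u-v)\bigr)(t).
\]
The last two terms are bounded by $CR\|u-v\|_t$, by (\ref{keyeq}) and (\ref{conv}).
Now (\ref{slave}) completes the proof.
\end{proof}

\subsection{Proof of the bifurcation theorem}

\begin{proof}[\textbf{Proof of Thm.\ref{T3}}]
The statements about $r_K$ were proved in Sec.3.2. If $h_1=0$, the free rotation
$X=e^{i(\theta+\omega t)}$ has order parameter $h_1\hat g(t)=0$, so it is the solution of
(\ref{model}). Suppose that $h_1\ne0$.

Choose $M=M(g)$ such that $B|\hat g(t)|\le Me^{-bt}$ whenever $K\le K_c+R_0$. Then fix
$R\le R_0$ so small that $\kappa=C_0R$ satisfies
\begin{equation}\label{kappa}
\kappa\le\frac b6,\qquad\frac{18M\kappa}{b^2}<\frac{D(0)}\gamma .
\end{equation}
The numbers $\delta,\varepsilon_0\le R$ will be fixed in Step 2, with $\delta$ small
enough that $|u(0)|<R$. Let $[0,T)$ be the maximal interval on which $|u|,|\alpha|<R$.

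\medskip\noindent\textit{Step 1: a monotone quantity.}
On $[0,T)$, put
\[
P(t)=|p(\alpha(t))|,\qquad m(t)=\kappa\|\alpha'\|_t+M|h_1|e^{-bt}>0 .
\]
The function $P$ is locally Lipschitz. By Prop.\ref{amp}, almost everywhere,
\begin{equation}\label{system}
|\alpha'-p(\alpha)|\le m,\qquad m'=-bm+\kappa|\alpha'|,\qquad|P'|\le\kappa|\alpha'| .
\end{equation}
In particular $|\alpha'|\le P+m$. Since $9\kappa\le2b$,
\[
(P-2m)'\ge2bm-3\kappa(P+m)\ge-3\kappa(P-2m).
\]
Thus $e^{3\kappa t}(P-2m)$ is nondecreasing. It is negative at $t=0$. Hence there is
$\tau\in(0,T]$ such that $P<2m$ on $[0,\tau)$ and $P\ge2m$ on $[\tau,T)$, where the second
interval may be empty.

\medskip\noindent\textit{Step 2: bounds.}
On $[0,\tau)$ we have $|\alpha'|\le3m$, so $m'\le-bm/2$. This gives
\begin{equation}\label{first}
|\alpha'(t)|\le3M|h_1|e^{-bt/2},\qquad
|\alpha(t)|\le\int_0^\tau|\alpha'|\,ds\le\frac{6M|h_1|}b\qquad(0\le t<\tau).
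\end{equation}
On $[\tau,T)$ we have $P>0$, so $|\alpha|$ is neither $0$ nor $\sigma$. The vector
$p(\alpha)$ points towards the circle $|v|=\sigma$, and $\alpha'$ differs from it by at
most $P/2$. Hence the distance $\Delta=\bigl||\alpha|-\sigma\bigr|$ satisfies
\begin{equation}\label{second}
|\alpha'|\le\frac32P\le\frac32\kappa|\alpha|,\qquad
\Delta'\le-\frac P2\le-\frac{|\alpha'|}3\qquad(\tau\le t<T).
\end{equation}
So $|\alpha|$ stays between $|\alpha(\tau)|$ and $\sigma$, and
$\int_\tau^T|\alpha'|\,dt\le3\Delta(\tau)$.

These bounds and (\ref{L}) show that $|\alpha|+|\alpha'|+|u|\le C(\delta+\sigma)$ on
$[0,T)$. Since $\sigma\to0$ as $K\to K_c$, we can fix $\delta$ and $\varepsilon_0$,
depending only on $g$, so that $C(\delta+\sigma)\le R/2$. Then $T=\infty$ by continuity.

\medskip\noindent\textit{Step 3: convergence.}
By Step 2, $\alpha'$ is integrable on $[0,\infty)$. Therefore $\alpha(t)$ has a limit
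$\alpha_\infty$, and $m(t)\to0$ by dominated convergence. By (\ref{system}),
$\alpha'(t)\to p(\alpha_\infty)$, and integrability forces $p(\alpha_\infty)=0$.
Eq.(\ref{L}) and dominated convergence now give $u(t)\to\alpha_\infty$, where
$|\alpha_\infty|$ is $0$ or $\sigma$.

\medskip\noindent\textit{Step 4: the limit is not zero.}
If $\tau<\infty$, then $|\alpha_\infty|\ge\min\{|\alpha(\tau)|,\sigma\}>0$ by Step 2.
Suppose that $\tau=\infty$ and $\alpha_\infty=0$. Then
$|\alpha(t)|\le\int_t^\infty|\alpha'|\,ds$, and (\ref{first}) yields
\[
\int_0^\infty|\alpha|\,dt\le\frac{12M|h_1|}{b^2},\qquad
\int_0^\infty\|\alpha'\|_t\,dt=\frac1b\int_0^\infty|\alpha'|\,dt\le\frac{6M|h_1|}{b^2}.
\]
Integrate the expression inside the absolute value in (\ref{ampeq}) over $[0,\infty)$.
Since $\int\alpha'\,dt=0$, $\int\hat g\,dt=D(0)$ and $|p(\alpha)|\le\kappa|\alpha|$, we get
\[
BD(0)|h_1|\le\kappa\int_0^\infty\bigl(|\alpha|+\|\alpha'\|_t\bigr)dt
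\le\frac{18M\kappa}{b^2}|h_1| .
\]
As $h_1\ne0$ and $B>1/\gamma$, this contradicts (\ref{kappa}).

Hence $|\alpha_\infty|=\sigma$ in both cases, and $\eta(t)=2u(t)/K$ converges to a limit
of modulus $2\sigma/K=r_K$.
\end{proof}

\end{document}
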